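\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{assump}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}

\title{Identifying the Heterogeneous Effects of a Mis-classified, Endogenous Regressor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether one discrete instrument can point identify the effects of a mis-classified, endogenous regressor when those effects vary across individuals.
We work in the instrumental variable quantile model, where only partial identification has been available without a second measurement.
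For a binary regressor, we show that a three-valued instrument delivers both error rates in closed form, and with them every quantile treatment effect.
The required condition is observable and holds under monotone selection on unobservables.
For a regressor with $K$ categories, we show that $K+1$ instrument values suffice for almost every first stage, even if mis-classification depends on the instrument, while $K$ values fail under standard regularity conditions.
\end{abstract}

\section{Introduction}

Schooling, insurance coverage and program participation are chosen by individuals, and surveys often record them incorrectly.
Their effects also differ from one person to the next.
This paper studies a model with all three features,
\begin{equation}
y=q(T^*,\mathbf{x},U), \label{eq:model}
\end{equation}
where $T^*$ is an endogenous regressor with $K$ categories, $\mathbf{x}$ is a vector of controls, and $q$ is an unknown function that is strictly increasing in the unobserved rank $U$.
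The data contain an instrument $z$ and an error-ridden report $T$, but not $T^*$.
The error rates are unknown.

DiTraglia and Garc\'ia-Jimeno (2019) show that when $T^*$ is binary and the model is additively separable, one instrument can correct for both endogeneity and mis-classification.
When effects vary with unobservables, existing work either gives bounds or calls on an additional variable.
We show that in model (\ref{eq:model}) one additional \emph{value} of the instrument can take the place of that variable.

We establish three results.
First, $K$ instrument values, the number that would be needed if $T^*$ were observed, fail to identify a regular model.
No number of values suffices if $T^*$ is exogenous.
Second, for a binary regressor and a three-valued instrument we give closed-form expressions for the error rates and recover the entire function $q$.
These apply, for example, to a latent index model with a Gaussian copula and any non-zero correlation.
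In regular models with a monotone first stage, we also find a necessary and sufficient condition for the identified set to be finite, and for it to be a single point when one error rate is known.
Third, for every $K$, an instrument with $K+1$ values identifies the model for almost every first stage.
This remains true when each value of the instrument has its own unknown mis-classification matrix.

Our work belongs to the literature on non-differential mis-classification.
Mahajan (2006), Lewbel (2007) and Hu (2008) obtain point identification for an exogenous regressor.
For an endogenous binary regressor in a separable model, Kasahara and Shimotsu (2022) allow the errors to depend on the instrument, using a covariate that is excluded from the error process.
They also treat finitely many latent effect types, given a proxy for the type.
In the local average treatment effect framework, Ura (2018), Tommasi and Zhang (2024) and Ban, K\'edagni and Acerenza (2021) derive bounds.
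Yanagi (2019) achieves point identification with an extra exogenous variable, and Calvi, Lewbel and Tommasi (2022) work with two treatment indicators.
The closest paper to ours is Ura (2021), who studies model (\ref{eq:model}) with $K=2$.
We discuss it in Section \ref{sec:lit}.

Several ingredients of our argument have precedents.
With a correctly measured treatment, Vuong and Xu (2017) identify $q$ by matching complier outcome distributions.
Yu (2017) and Kim and Park (2022) use the presence of several complier groups to \emph{test} rank similarity.
We use the same over-identifying information to recover the error rates.
Our device for doing so borrows from Holditch (1858), whose theorem concerns the area enclosed by the path of a point on a moving chord.
It also uses the invariance of path integrals to reparametrization, as in Chen (1958).
Loh (2023) proves generic identification for a correctly measured discrete regressor in a separable model.
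Our notion of genericity follows Hunt, Sauer and Yorke (1992).

Section \ref{sec:ident} sets out the model and the identification results, Section \ref{sec:inf} discusses estimation, and Section \ref{sec:conc} concludes.
Proofs are collected in Appendix \ref{sec:proofs}.

\section{Identification}\label{sec:ident}

\subsection{Baseline Assumptions}

All assumptions and results are conditional on $\mathbf{x}$, which we drop from the notation.
Write $q_j(u)=q(j,u)$.
Both $T^*$ and $T$ take values in $\{0,\dots,K-1\}$.

\begin{assump}\label{a:model}\mbox{}
\begin{enumerate}[(i)]
\item $y=q_{T^*}(U)$, where each $q_j$ is a continuous, strictly increasing map from $(0,1)$ onto a common open interval $\Y$;
\item $z$ takes each of the values $0,\dots,J-1$ with positive probability;
\item $U$ is uniform on $(0,1)$ and independent of $z$.
\end{enumerate}
\end{assump}

This is the model of Chernozhukov and Hansen (2005), who derive (iii) from instrument validity and rank similarity.
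The function $q_j$ is the quantile function of the potential outcome under treatment $j$.
Thus $q_1(u)-q_0(u)$ is a quantile treatment effect, and its integral is the average effect.
The dependence between $T^*$ and $U$ is unrestricted.

\begin{assump}\label{a:mis}\mbox{}
\begin{enumerate}[(i)]
\item $\PP(T=t\mid T^*=j,U,z)=M_{tj}$;
\item the matrix $M$ is invertible, and $M_{tt}>M_{tj}$ whenever $j\neq t$.
\end{enumerate}
\end{assump}

Part (i) says that the errors are non-differential and do not depend on the instrument.
Section \ref{sec:generic} drops the second requirement.
Part (ii) fixes the labels of the latent categories.
For $K=2$ we write $\alpha_0=M_{10}$ and $\alpha_1=M_{01}$, and (ii) becomes the familiar condition $\alpha_0+\alpha_1<1$.

Define $\tau_j=q_j^{-1}$, the first stage $h_j(u|k)=\PP(T^*=j\mid U=u,z=k)$, and its integral $H_j(u|k)=\int_0^u h_j(v|k)\,dv$.
The model implies
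\begin{equation}
\PP(y\le s,\,T=t\mid z=k)=\sum_j M_{tj}\,H_j\big(\tau_j(s)\big|k\big),\qquad \sum_j H_j(u|k)=u. \label{eq:basic}
\end{equation}
A \emph{structure} is a triple $(q,M,h)$ satisfying the assumptions that a given result maintains, with $h$ defined up to null sets.
The \emph{identified set} consists of all structures that generate the observed distribution of $(y,T,z)$.
Any further condition that we place on the true structure is \emph{not} imposed on its rivals.
The interval $\Y$ is the interior of the convex hull of the support of $y$, so all rivals share it.
By (\ref{eq:basic}), $h$ is identified once $q$ and $M$ are.

\subsection{Point Identification Results from the Literature}\label{sec:lit}

DiTraglia and Garc\'ia-Jimeno (2019) take $K=2$ and $y=c+\beta T^*+\varepsilon$.
They show that mean independence assumptions do not identify $\beta$, however many values $z$ takes, but that restrictions on second and third moments do.
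Their argument requires a constant $\beta$.
They name regressors with more than two values as a topic for further work.

Ura (2021) takes $K=2$ in model (\ref{eq:model}) and characterizes the sharp identified set at a given quantile.
He shows that point identification can fail for an instrument of any support, by an argument that assumes an exogenous $T^*$.
He remarks that identification might be possible under endogeneity, but his own point identification result requires a second measurement of $T^*$.
We show that endogeneity does deliver identification once all quantiles are used together.

\subsection{Failure of Point Identification}

We first determine what cannot be learned.
Let $\varphi=\tau_1\circ q_0$.
Call a connected component of $\{u: q_0(u)\ne q_1(u)\}=\{u:\varphi(u)\neq u\}$ an \emph{effect interval}.
Let $h(u|k)$ be the vector with entries $h_j(u|k)$.

\begin{defn}
A structure with $J\ge K$ is \emph{regular} if
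(i) $\varphi$ extends to a $C^1$ diffeomorphism of $[0,1]$;
(ii) every $h_j(\cdot|k)$ is continuous and positive on $[0,1]$; and
(iii) $h(u|0),\dots,h(u|K-1)$ are linearly independent for each $u\in[0,1]$.
\end{defn}

Condition (iii) is the usual rank condition.
Conditions (i) and (ii) rule out identification from the tails of $y$, where one treatment group might otherwise vanish relative to another.
In a regular structure, each further instrument value $k\ge K$ has a unique representation
\[
h(u|k)=\sum_{l<K}w_{kl}(u)\,h(u|l).
\]

\begin{thm}\label{t:fail}
Maintain Assumptions \ref{a:model} and \ref{a:mis}.
Suppose that the true structure is regular, that $q_0\ne q_1$, and that every $w_{kl}$ is constant on each effect interval.
Then the identified set contains a continuum of structures whose vectors $\big(q_j(u)\big)_j$ are pairwise distinct at every $u$ with $q_0(u)\neq q_1(u)$.
\end{thm}

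The condition on $w_{kl}$ is vacuous when $J=K$.
It also holds for any $J$ when $T^*$ is exogenous, meaning that $h$ does not depend on $u$.
This second case is the counterpart of Ura's result.
Point identification in a regular model therefore requires both a spare instrument value and selection on unobservables.

\subsection{Point Identification: A Binary Regressor}

Throughout this section $K=2$.
We use one or the other of the following relevance conditions.

\begin{assump}\label{a:rel}
For almost every $u$,
\begin{enumerate}[(i)]
\item $h_1(u|k)$ is not the same for all $k$;
\item $h_1(u|1)>h_1(u|0)$.
\end{enumerate}
\end{assump}

Part (ii), which implies (i), is a monotonicity condition for one pair of instrument values.
For $k\ge1$ define the observable functions
\begin{align*}
R_k(s)&=\PP(y\le s\mid z=k)-\PP(y\le s\mid z=0),\\
S_k(s)&=\PP(y\le s,T=1\mid z=k)-\PP(y\le s,T=1\mid z=0),
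\end{align*}
and the unobservable function $\Gamma_k(u)=H_1(u|k)-H_1(u|0)$.
Stack these into vectors $R$, $S$ and $\Gamma$.
Each real number $a$ then gives an observable curve
\[
C(s;a)=S(s)-aR(s),\qquad s\in\Y .
\]
Finally, let $a_0=\alpha_0$, $a_1=1-\alpha_1$ and $\gamma=a_1-a_0>0$.

\begin{lem}\label{l:curve}
Under Assumptions \ref{a:model} and \ref{a:mis},
\[
C(s;a_0)=\gamma\,\Gamma\big(\tau_1(s)\big),\qquad C(s;a_1)=\gamma\,\Gamma\big(\tau_0(s)\big),\qquad R(s)=\Gamma\big(\tau_1(s)\big)-\Gamma\big(\tau_0(s)\big).
\]
\end{lem}

Thus $a_0$ and $a_1$ are two values of $a$ at which $C$ traces \emph{the same curve at different speeds}.
The difference in speed encodes the treatment effect.
To extract it, let $\ell_1(s)$ and $\ell_0(s)$ be the arc lengths of $C(\cdot\,;a_0)$ and $C(\cdot\,;a_1)$, respectively, up to $s$.

\begin{lem}\label{l:q}
Under Assumptions \ref{a:model}, \ref{a:mis} and \ref{a:rel} (i), the error rates determine $q$.
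With $\psi=\ell_1^{-1}\circ\ell_0$,
\[
\tau_0(s)=\frac1\gamma\,\EE\Big[(a_1-T)\mathbf 1\{y\le s\}+(T-a_0)\mathbf 1\{y\le\psi(s)\}\,\Big|\,z=0\Big],\qquad q_1=\psi\circ q_0 .
\]
\end{lem}

It remains to find $a_0$ and $a_1$.
With a binary instrument $C$ lies on a line, and any two increasing paths with the same endpoints trace the same curve.
With three values $C$ lies in a plane, where curves have shape.
Two paths along one curve must have the same area beneath them, and the same first moment of that area.
These two equations do not involve the unknown functions $q_0$ and $q_1$.

To state this precisely, call an interval $\cS$ \emph{admissible} if $\cS=\Y$, or if Assumption \ref{a:rel} (ii) is maintained and $\cS$ is a connected component of $\{s:R_1(s)\ne0\}$.
The second option is useful when the treatment effect changes sign.
With all integrals taken over $\cS$, define
\[
A(a)=\int C_1(s;a)\,dC_2(s;a),\qquad B(a)=\int C_1(s;a)^2\,dC_2(s;a).
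\]
These are a quadratic and a cubic in $a$.
The coefficients $A_i$ and $B_i$ on $a^i$ are
\begin{gather*}
A_1=-\int (S_1\,dR_2+R_1\,dS_2),\qquad A_2=\int R_1\,dR_2,\qquad B_3=-\int R_1^2\,dR_2,\\
B_1=-\int (S_1^2\,dR_2+2S_1R_1\,dS_2),\qquad B_2=\int (R_1^2\,dS_2+2S_1R_1\,dR_2).
\end{gather*}

\begin{thm}\label{t:closed}
Let $J\ge3$ and maintain Assumptions \ref{a:model}, \ref{a:mis} and \ref{a:rel} (i).
If $A_2\neq0$ and $B_3\neq0$ for some admissible $\cS$, then $(q,M,h)$ is point identified.
With $\sigma=-A_1/A_2$,
\begin{equation}
\gamma=\sqrt{-3\sigma^2-4\,\frac{B_1+B_2\sigma}{B_3}},\qquad \alpha_0=\frac{\sigma-\gamma}{2},\qquad \alpha_1=1-\frac{\sigma+\gamma}{2}, \label{eq:closed}
\end{equation}
and $q$ is given by Lemma \ref{l:q}.
\end{thm}

The conditions on $A_2$ and $B_3$ concern only the distribution of $(y,z)$.
For instance, let $y_{(0)},y_{(1)},y_{(2)}$ be independent draws of $y$ given $z=0,1,2$.
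For $\cS=\Y$,
\[
A_2=\PP(y_{(0)}<y_{(1)})+\PP(y_{(1)}<y_{(2)})+\PP(y_{(2)}<y_{(0)})-\tfrac32 .
\]
As in DiTraglia and Garc\'ia-Jimeno (2019), a second-order equation identifies $\alpha_0-\alpha_1=\sigma-1$ and a third-order equation identifies the rest.
Here we require full independence and a third instrument value.
In exchange, we need neither separability nor the existence of any moment of $y$.

We now translate these conditions into primitives.
Under Assumption \ref{a:rel} (ii), define
\[
m_k(u)=\frac{h_1(u|k)-h_1(u|0)}{h_1(u|1)-h_1(u|0)},\qquad k\ge2 .
\]
When there are no defiers, $m_k$ is proportional to the likelihood ratio of $U$ between two groups of compliers.
It is constant when the two groups have the same distribution of ranks.
In the notation of Theorem \ref{t:fail}, $w_{k1}=m_k$ and $w_{k0}=1-m_k$.

\begin{thm}\label{t:char}
Maintain Assumptions \ref{a:model}, \ref{a:mis} and \ref{a:rel} (ii).
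Suppose that some $m_k$ is not almost everywhere constant on some effect interval $I$.
Then:
\begin{enumerate}[(i)]
\item the identified set is finite;
\item it is a single point if $m_k$ is monotone on $I$, in which case Theorem \ref{t:closed} applies with $\cS=q_0(I)$ after relabelling $k$ as $2$;
\item it is a single point if the true structure is regular and one of $\alpha_0,\alpha_1$ is known.
\end{enumerate}
Conversely, suppose that the true structure is regular, that $q_0\neq q_1$, and that every $m_k$ is constant on each effect interval.
Then $q$ is not identified and the identified set contains a continuum, even if one of $\alpha_0,\alpha_1$ is known.
\end{thm}

Consider regular structures with a non-zero effect.
The theorem says that the identified set is finite if and only if complier groups differ in their ranks on some effect interval.
The same condition is necessary and sufficient for point identification when the $m_k$ are monotone, and also under one-sided mis-classification.
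The monotone case covers the standard selection model.

\begin{cor}\label{c:index}
Maintain the assumptions of Theorem \ref{t:char}.
Suppose that $T^*=\mathbf 1\{V\le p_z\}$ with $0\le p_0<p_1<p_2\le1$, where $(U,V)$ is independent of $z$ and has a positive copula density $c$.
Suppose that $c(u,v')/c(u,v)$ is strictly increasing in $u$ for all $v'>v$, or strictly decreasing in $u$ for all $v'>v$.
Then $q$ is point identified.
If $q_0\ne q_1$, so are $\alpha_0$ and $\alpha_1$.
\end{cor}

A Gaussian copula with non-zero correlation satisfies the condition.
The researcher does not need to know the copula, or that selection follows an index model.
The functions $q_0$ and $q_1$ may cross any number of times.

\subsection{Point Identification: Any Number of Categories}\label{sec:generic}

We return to general $K$, and now let the instrument affect reporting.
This matters when, for example, a policy that encourages take-up also makes participation easier to remember.

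\begin{assump}\label{a:misz}
$\PP(T=t\mid T^*=j,U,z=k)=M_{tj}(k)$, where each matrix $M(k)$ satisfies Assumption \ref{a:mis} (ii).
\end{assump}

Theorem \ref{t:fail} shows that some first stages must be excluded.
We show that they form a negligible set.
Fix any first stage $h^\circ$ whose entries are all at least some $\eta>0$.
Let the $\xi_{jkr}$ be independent and uniform on $[-\eta/(2K),\eta/(2K)]$, and set
\begin{equation}
h_j(u|k)=h_j^\circ(u|k)+\sum_{r\ge0}2^{-r}\xi_{jkr}\cos(\pi ru)\quad(j\ge1),\qquad h_0=1-\sum_{j\ge1}h_j . \label{eq:perturb}
\end{equation}
This is a valid first stage.
The perturbation is smooth, and it can be made arbitrarily small by reducing $\eta$.
Define the tie set $\mathcal N=\{u:q_i(u)=q_j(u)\text{ for some }i\ne j\}$.

\begin{thm}\label{t:generic}
Let $J\ge K+1$ and maintain Assumptions \ref{a:model} and \ref{a:misz}.
Fix any $q$ for which $\mathcal N$ has empty interior, any matrices $M(0),\dots,M(J-1)$, and any $h^\circ$ as above.
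With probability one over (\ref{eq:perturb}), the functions $q$ and $h$ and all of the matrices $M(k)$ are point identified.
\end{thm}

The conclusion is global: it excludes every rival structure, including those far from the truth and those not of the form (\ref{eq:perturb}).
It holds \emph{a fortiori} if $M$ is known not to depend on $z$.
Together, Theorems \ref{t:fail} and \ref{t:generic} show that $K+1$ is the exact number of instrument values required.
Intuitively, for any candidate matrices, $K$ values are used up in solving for the $K$ functions $q_j$.
The remaining value supplies a continuum of equations for finitely many unknown error rates.
The main step of the proof is to show that, for incorrect matrices, these equations cannot hold identically.
Unlike Theorem \ref{t:closed}, this result gives no criterion for checking a particular data generating process.

\section{Estimation and Inference}\label{sec:inf}

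Suppose that Theorem \ref{t:closed} applies with $\cS=\Y$ and that we have a random sample of size $n$.
Replacing $R$ and $S$ by their sample analogues in (\ref{eq:closed}) gives estimators $\widehat\alpha_0$ and $\widehat\alpha_1$.
They require no optimization or bandwidth, and depend on $y$ only through its ranks.

Each estimated $A_i$ and $B_i$ is a linear combination of $V$-statistics of order at most three with bounded kernels.
The weights are smooth functions of the sample frequencies of $z$.
Such statistics are jointly asymptotically normal at rate $\sqrt n$ (Hoeffding, 1948).
The map (\ref{eq:closed}) is smooth at the truth, because $A_2B_3\neq0$ and $\gamma>0$.
By the delta method, $\sqrt n\,(\widehat\alpha_0-\alpha_0,\widehat\alpha_1-\alpha_1)$ is asymptotically normal with mean zero.

This approximation is pointwise.
Both $A_2$ and $B_3$ are small when the treatment effect or the degree of selection is small, and the error rates are then weakly identified.
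We do not develop uniform inference here, nor a distribution theory for estimators of $q$.

\section{Conclusion}\label{sec:conc}

We have shown that a single instrument can point identify heterogeneous effects of a mis-classified, endogenous regressor, provided that it takes one more value than the regressor does.
The identifying information comes from selection on unobservables.
For a binary regressor the solution is explicit.
Two questions remain open.
We do not know whether the finite set in Theorem \ref{t:char} (i) can contain more than one point, and we have no analogue of (\ref{eq:closed}) for $K>2$.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{sec:proofs}

A tilde marks the components of a rival structure.

\subsection{Failure of Point Identification}

\begin{proof}[Proof of Theorem \ref{t:fail}]
We attribute slightly more mis-classification to category $1$ and adjust $q$ to compensate.
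Extend $\varphi$ and each $H_j(\cdot|k)$ to $C^1$ functions on $\RR$.
For $v\in\RR^K$ let
\[
\Phi_k(v,\epsilon)=\sum_jH_j(v_j|k)+\epsilon\big[H_1(v_1|k)-H_1(\varphi(v_0)|k)\big].
\]
Consider the $K$ equations $\Phi_k(v,\epsilon)=u$, $k<K$.
At $\epsilon=0$ they are solved by $v=(u,\dots,u)$, and by regularity the Jacobian in $v$ is invertible there.
The implicit function theorem and compactness of $[0,1]$ give $\delta,\bar\epsilon>0$ with the following property.
For all $u\in[0,1]$ and $0\le\epsilon<\bar\epsilon$ there is exactly one solution $v(u,\epsilon)$ within $\delta$ of $(u,\dots,u)$, and it is $C^1$ in $(u,\epsilon)$.

Since $\partial_uv_j(u,0)=1$, we may shrink $\bar\epsilon$ so that $\partial_uv_j>0$ throughout.
If $\varphi(u)=u$, and in particular if $u\in\{0,1\}$, uniqueness gives $v(u,\epsilon)=(u,\dots,u)$.
Hence each $v_j(\cdot,\epsilon)$ is an increasing homeomorphism of $[0,1]$ that maps every effect interval onto itself.

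The equation $\Phi_k=u$ also holds for $k\ge K$.
This is immediate if $\varphi(u)=u$.
Otherwise $u$ lies in an effect interval $(u_-,u_+)$, and so do all $v_j$ and $\varphi(v_0)$.
On this interval, increments of $H_j(\cdot|k)$ equal $\sum_lw_{kl}$ times the increments of $H_j(\cdot|l)$, with constant weights.
The weights sum to one because each $h(u|k)$ is a probability vector.
Therefore $\Phi_k-u_-=\sum_lw_{kl}(\Phi_l-u_-)=u-u_-$.

Now let $F_j(s|k)=H_j(\tau_j(s)|k)$.
Define the law of $(y,\widetilde T^*)$ given $z$ through the sub-distribution functions
\[
\widetilde F_0=F_0-\epsilon F_1,\qquad \widetilde F_1=(1+\epsilon)F_1,\qquad \widetilde F_j=F_j\quad(j\ge2).
\]
This is a valid law for small $\epsilon$, since $\widetilde F_0(q_0(u)|k)$ has derivative $h_0(u|k)-\epsilon h_1(\varphi(u)|k)\varphi'(u)>0$.
Let $\widetilde M$ equal $M$, except that column $1$ is replaced by $(M_{\cdot1}+\epsilon M_{\cdot0})/(1+\epsilon)$.
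For small $\epsilon$ it satisfies Assumption \ref{a:mis} (ii).
Because $\widetilde M\widetilde F=MF$, generating $T$ from $\widetilde T^*$ according to $\widetilde M$ reproduces the observed distribution.
Put $\widetilde q_j(u)=q_j(v_j(u,\epsilon))$ and $\widetilde U=\widetilde q_{\widetilde T^*}^{\,-1}(y)$.
Then
\[
\PP(\widetilde U\le u\mid z=k)=\sum_j\widetilde F_j(\widetilde q_j(u)|k)=\Phi_k(v(u,\epsilon),\epsilon)=u,
\]
so Assumption \ref{a:model} holds.

Finally, suppose that $v(u,\epsilon)=v(u,\epsilon')$ for some $\epsilon\neq\epsilon'$.
Subtracting the two systems shows that the bracket in $\Phi_k$ vanishes, so $v_1=\varphi(v_0)$ and $v$ solves the system for $\epsilon=0$.
Thus $v=(u,\dots,u)$ and $\varphi(u)=u$.
Different values of $\epsilon$ therefore give different vectors $\widetilde q(u)$ whenever $q_0(u)\ne q_1(u)$.
\end{proof}

\subsection{Results for a Binary Regressor}

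\begin{proof}[Proof of Lemma \ref{l:curve}]
By (\ref{eq:basic}), $H_0(u|k)-H_0(u|0)=-\Gamma_k(u)$.
Hence $R=\Gamma\circ\tau_1-\Gamma\circ\tau_0$ and $S=a_1\Gamma\circ\tau_1-a_0\Gamma\circ\tau_0$.
It follows that $C(\cdot\,;a)=(a_1-a)\,\Gamma\circ\tau_1+(a-a_0)\,\Gamma\circ\tau_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:q}]
Let $\ell(u)=\gamma\int_0^u\|\Gamma'(v)\|\,dv$.
This is continuous, and strictly increasing by Assumption \ref{a:rel} (i).
Lemma \ref{l:curve} gives $\ell_j=\ell\circ\tau_j$, so $\psi=q_1\circ\tau_0$.
By (\ref{eq:basic}), the displayed expression for $\tau_0(s)$ equals $H_0(\tau_0(s)|0)+H_1(\tau_1(\psi(s))|0)$.
Since $\tau_1\circ\psi=\tau_0$, this is $\tau_0(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Consider any structure in the identified set.
We claim that $\tau_0(\cS)=\tau_1(\cS)$.
This is clear if $\cS=\Y$.
Under Assumption \ref{a:rel} (ii), $\Gamma_1$ is strictly increasing, so $R_1(s)=0$ exactly when $\tau_0(s)=\tau_1(s)$.
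The components of $\{R_1\ne0\}$ are then the sets $q_0(I)=q_1(I)$, where $I$ is an effect interval.
This proves the claim.

By Lemma \ref{l:curve} and a change of variables, for every continuous $f$,
\begin{equation}
\int_\cS f\big(C_1(s;a_0)\big)\,dC_2(s;a_0)=\int_{\tau_0(\cS)}f(\gamma\Gamma_1)\,\gamma\,d\Gamma_2=\int_\cS f\big(C_1(s;a_1)\big)\,dC_2(s;a_1). \label{eq:inv}
\end{equation}
In particular $A(a_0)=A(a_1)$ and $B(a_0)=B(a_1)$.
Dividing by $a_1-a_0$,
\[
A_1+A_2(a_0+a_1)=0,\qquad B_1+B_2(a_0+a_1)+B_3(a_0^2+a_0a_1+a_1^2)=0 .
\]
The first equation gives $a_0+a_1=\sigma$.
Since $a_0^2+a_0a_1+a_1^2=(3\sigma^2+\gamma^2)/4$ and $\gamma>0$, the second gives (\ref{eq:closed}).
Lemma \ref{l:q} completes the argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Relabel $k$ as $2$, write $m=m_2$, and keep only the first two coordinates of $C$, $R$ and $\Gamma$.
The interval $\cS=q_0(I)$ is admissible.
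On it $R_1$ has a constant non-zero sign, and $R$ tends to zero at both endpoints.
By Lemma \ref{l:q}, it suffices to count the pairs $(\widetilde a_0,\widetilde a_1)$ that occur in the identified set.

\medskip\noindent\emph{Part (i).}
Write $x_a=C_1(\cdot\,;a)$ and $w_a=C_2(\cdot\,;a)$.
Define finite, atomless signed measures on $\cS$ by
\[
\omega_a=R_2\,dx_a-R_1\,dw_a,\qquad \nu=R_1\,dR_2-R_2\,dR_1 .
\]
Then $\omega_a=\omega_c+(a-c)\nu$ for all $a$ and $c$.
For a polynomial $f$, let $Q_f(a)=\int_\cS f(x_a)\,dw_a$.
This is a polynomial in $a$, and integration by parts gives
\begin{equation}
Q_f'(a)=\int_\cS f'(x_a)\,d\omega_a . \label{eq:Qprime}
\end{equation}
By (\ref{eq:inv}), every pair in the identified set satisfies $Q_f(\widetilde a_0)=Q_f(\widetilde a_1)$ for all $f$.
By Lemma \ref{l:curve}, $x_a$ is strictly increasing at $a=\widetilde a_0$ and $a=\widetilde a_1$, and hence at every $a$ between them.
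For such $a$, a finite measure on $\cS$ that annihilates all polynomials in $x_a$ is zero, by the Weierstrass theorem.

\emph{Step 1: we cannot have both $\nu=0$ and $\omega_c=0$ for some $c$.}
Suppose that both hold.
Since $d(R_2/R_1)=\nu/R_1^2$, we have $R_2=\bar mR_1$ on $\cS$ for a constant $\bar m$.
Then $0=\omega_{a_0}=R_1(\bar m\,dx_{a_0}-dw_{a_0})$.
By Lemma \ref{l:curve}, $\Gamma_2-\bar m\Gamma_1$ is constant on $I$.
So $m=\bar m$ almost everywhere on $I$, contrary to hypothesis.

It follows that some $Q_f$ is non-constant.
Otherwise (\ref{eq:Qprime}) would give $\omega_{a_0}=\omega_{a_1}=0$, and hence $\nu=0$.

\emph{Step 2: infinitely many pairs force a common critical point.}
We use the polynomial form of L\"uroth's theorem (Schinzel, 2000, Chapter 1).
It states that a subfield of $\RR(a)$ containing $\RR$ and a non-constant polynomial equals $\RR(p)$ for some polynomial $p$.
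Apply this to the field generated by the $Q_f$.
Each $Q_f$ is a rational function of $p$.
In fact $Q_f=g_f\circ p$ with $g_f$ a polynomial, since coprime polynomials remain coprime after composition with $p$.

Conversely, $p$ is a ratio of polynomial expressions in finitely many $Q_f$, whose denominator is a non-zero polynomial in $a$.
Hence $p(\widetilde a_0)=p(\widetilde a_1)$ unless $\widetilde a_0$ is one of the finitely many zeros of that denominator.
Each $\widetilde a_0$ has finitely many partners $\widetilde a_1$, because some $Q_f$ is non-constant.
So if there are infinitely many pairs, one of them satisfies $p(\widetilde a_0)=p(\widetilde a_1)$.
By Rolle's theorem, $p'(c)=0$ for some $c\in(\widetilde a_0,\widetilde a_1)$.
Then $Q_f'(c)=0$ for all $f$, and so $\omega_c=0$.

\emph{Step 3: in that case $\nu=0$, contradicting Step 1.}
Equation (\ref{eq:Qprime}) now reads $Q_f'(a)=(a-c)\int f'(x_a)\,d\nu$.
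Differentiate this expression and also $Q_f=g_f\circ p$, using $p'(c)=0$:
\begin{align*}
Q_f''(c)&=\int f'(x_c)\,d\nu=g_f'(p(c))\,p''(c),\\
Q_f'''(c)&=-2\int f''(x_c)R_1\,d\nu=g_f'(p(c))\,p'''(c).
\end{align*}
If $p''(c)=0$, the first line gives $\nu=0$.
Otherwise put $\kappa=p'''(c)/(2p''(c))$.
Then
\begin{equation}
\int_\cS\big[g'(x_c)R_1+\kappa\, g(x_c)\big]\,d\nu=0 \label{eq:weak}
\end{equation}
for every polynomial $g$, and by approximation for every $C^1$ function $g$.

Write $R_1=\rho(x_c)$.
Now $R_1$ is proportional to the difference of the increasing functions $x_{\widetilde a_0}$ and $x_{\widetilde a_1}$, while $x_c$ is a strict convex combination of them.
Hence $\rho$ is Lipschitz.
It vanishes at the two ends of the interval $x_c(\cS)$ and nowhere inside.
Consequently any primitive $\theta$ of $1/\rho$ is a $C^1$ diffeomorphism from $x_c(\cS)$ onto $\RR$.

Let $\widehat\nu$ be the image of $\nu$ under $\theta\circ x_c$.
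Take $g=\chi\circ\theta$ in (\ref{eq:weak}), with $\chi$ smooth and compactly supported.
This gives $\int(\chi'+\kappa\chi)\,d\widehat\nu=0$, so $\widehat\nu$ is a multiple of $e^{\kappa t}\,dt$ on $\RR$.
Since $\widehat\nu$ is finite, it is zero.
Thus $\nu=0$, which proves part (i).

\medskip\noindent\emph{Part (ii).}
On $I$, the curve $\Gamma$ is the graph of a convex or concave function with slope $m$.
The ratio $\bar m(s)=R_2(s)/R_1(s)$ is the slope of the chord from $\Gamma(\tau_0(s))$ to $\Gamma(\tau_1(s))$.
Both ends of the chord move to the right as $s$ increases, so $\bar m$ is continuous and monotone.
Its limits at the ends of $\cS$ are the limits of $m$ at the ends of $I$, and these differ.

Integrate by parts on compact subintervals of $\cS$ and pass to the limit.
For $i=1,2$ the boundary terms $R_1^iR_2/(i+1)$ vanish, leaving
\[
\int_\cS R_1^i\,dR_2=\frac{i}{i+1}\int_\cS R_1^{i+1}\,d\bar m\neq0 .
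\]
Thus $A_2\neq0$ and $B_3\neq0$.

\medskip\noindent\emph{Part (iii).}
Let $\Lambda(a)$ be the total length of the planar curve $C(\cdot\,;a)$.
It is convex in $a$, being a supremum of sums of norms of affine functions.
By Lemma \ref{l:curve}, $\Lambda(\widetilde a_0)=\Lambda(\widetilde a_1)$ for every pair in the identified set.
Suppose that a rival pair shares exactly one coordinate with $(a_0,a_1)$.
Then $\Lambda$ takes the same value at three distinct points, and so is constant on $[a_0,a_1]$.
Evaluating at the midpoint and substituting $s=q_0(u)$,
\[
\int_0^1\big\|\Gamma'(u)+\varphi'(u)\Gamma'(\varphi(u))\big\|\,du=\int_0^1\Big(\|\Gamma'(u)\|+\varphi'(u)\|\Gamma'(\varphi(u))\|\Big)\,du .
\]
So $\Gamma'(u)$ and $\Gamma'(\varphi(u))$ are parallel for all $u$.
By regularity $\Gamma_1'>0$ and $m$ is continuous on $[0,1]$, and therefore $m\circ\varphi=m$.
The iterates of $\varphi$ carry every point of $I$ to the same endpoint of $I$.
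Hence $m$ is constant on $I$, a contradiction.

\medskip\noindent\emph{The converse.}
Apply Theorem \ref{t:fail}.
The rivals constructed in its proof leave $\alpha_0$ unchanged.
They satisfy Assumption \ref{a:rel} (ii), since $\widetilde h_1(u|k)=(1+\epsilon)\,h_1(v_1|k)\,\partial_uv_1$.
Exchanging the roles of the two categories gives rivals that leave $\alpha_1$ unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:index}]
Here $h_1(u|k)=\int_0^{p_k}c(u,v)\,dv$, so
\[
m_2(u)=1+\frac{\int_{p_1}^{p_2}c(u,v')\,dv'}{\int_{p_0}^{p_1}c(u,v)\,dv}.
\]
In the increasing case, $c(u',v')c(u,v)>c(u,v')c(u',v)$ for $u<u'$ and $v<p_1<v'$.
Integrating over $v$ and $v'$ shows that $m_2$ is strictly increasing.
The decreasing case is symmetric.
If $q_0\neq q_1$, apply Theorem \ref{t:char} (ii).
If $q_0=q_1$, then $R_1\equiv0$.
Every rival then has $\widetilde\tau_0=\widetilde\tau_1$, and both equal the distribution function of $y$.
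\end{proof}

\subsection{Results for Any Number of Categories}

We need two lemmas.
The first is a standard covering argument in the style of Bulinskaya (1961).

\begin{lem}\label{l:cover}
Let $\Theta\subset\RR^d$ and $D>d$.
Let $Z(\theta)=b(\theta)+\sum_r\xi_rb_r(\theta)\in\RR^D$, where $b$ and the $b_r$ are non-random and the $\xi_r$ are countably many independent variables with bounded densities.
Suppose that $Z$ is Lipschitz on each bounded subset of $\Theta$, with a non-random constant, and that the vectors $b_r(\theta)$ span $\RR^D$ for every $\theta\in\Theta$.
Then, with probability one, $Z$ has no zero in $\Theta$.
\end{lem}

\begin{proof}
The set $\Theta$ is a countable union of bounded sets $\Theta'$, on each of which some fixed $D$ of the vectors $b_r(\theta)$ have a determinant bounded away from zero.
Conditioning on the other $\xi_r$ shows that the density of $Z(\theta)$ is bounded uniformly over $\Theta'$.
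Cover $\Theta'$ by $O(\delta^{-d})$ balls of radius $\delta$ centered in $\Theta'$.
If $Z$ has a zero in $\Theta'$, then $\|Z\|$ is at most a fixed multiple of $\delta$ at one of the centers.
This event has probability $O(\delta^{D-d})$.
Let $\delta\to0$.
\end{proof}

Let $L$ be a real $K\times K$ matrix whose columns sum to one, and let $s\in\Y^K$.
Define signed measures on $(0,1)$, each of total mass one, by
\[
\mu_j=\sum_iL_{ij}\,\delta_{\tau_j(s_i)},\qquad j=0,\dots,K-1 .
\]
They are supported on the finite set $P(s)=\{\tau_j(s_i):0\le i,j<K\}$.
Call $(L,s)$ \emph{active} if the $\mu_j$ are not all equal.

\begin{lem}\label{l:cancel}
Suppose that $P(s)\cap\mathcal N=\emptyset$ and that $(L,s)$ is not active.
Then there are $u\in(0,1)$ and a permutation $\pi$ such that $s_{\pi(j)}=q_j(u)$ and $L_{ij}=\mathbf 1\{i=\pi(j)\}$ for all $i,j$.
\end{lem}

\begin{proof}
The common measure $\mu$ has mass one, so it has an atom at some $u\in P(s)$.
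Since $u$ is an atom of each $\mu_j$, each $q_j(u)$ is a coordinate of $s$.
Since $u\notin\mathcal N$, these $K$ numbers are distinct and exhaust the coordinates of $s$.
This defines $\pi$.

If $j$ maximizes $q_j(u)$, then $\tau_j(s_i)\le u$ for all $i$, so $\mu=\mu_j$ has no atom above $u$.
The minimizing $j$ shows likewise that $\mu$ has no atom below $u$.
Thus $\mu_j=\delta_u$ for all $j$.
For each $j$ the points $\tau_j(s_i)$, $0\le i<K$, are distinct, and the claim about $L$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Applying a fixed increasing transformation to $y$ does not affect identification.
Using the transformation $\sum_j\tau_j$, we may assume that $\Y=(0,K)$ and that each $\tau_j$ is 1-Lipschitz.
Define
\[
Z_k(L,s)=\sum_{i,j}L_{ij}\,H_j\big(\tau_j(s_i)\big|k\big).
\]
This is Lipschitz on bounded sets, with a non-random constant.

Consider a rival in the identified set, and let $L(k)=\widetilde M(k)^{-1}M(k)$.
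The columns of $L(k)$ sum to one.
Equation (\ref{eq:basic}), with $M(k)$ in place of $M$, gives
\[
\widetilde H_i\big(\widetilde\tau_i(\cdot)\big|k\big)=\sum_jL_{ij}(k)\,H_j\big(\tau_j(\cdot)\big|k\big).
\]
Evaluating at $\widetilde q_i(v)$ and summing over $i$,
\begin{equation}
Z_k\big(L(k),\widetilde q(v)\big)=v\qquad\text{for all $v\in(0,1)$ and all $k$.} \label{eq:rival}
\end{equation}
We record two facts about the rival.
\begin{enumerate}[(a)]
\item If $L(k)$ is a permutation matrix, it is the identity.
Indeed, in row $t$ of both $M(k)$ and $\widetilde M(k)$ the unique largest entry is in column $t$.
\item Each $\tau_j\circ\widetilde q_i$ is a homeomorphism of $(0,1)$, and $\mathcal N$ is closed and nowhere dense.
Hence the set $\mathcal V$ of rational $v$ with $P(\widetilde q(v))\cap\mathcal N=\emptyset$ is dense in $(0,1)$.
Moreover, any point belongs to $P(\widetilde q(v))$ for at most $K^2$ values of $v$.
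So any infinite subset of $\mathcal V$ contains arbitrarily many $v_1,\dots,v_N$ for which the sets $P(\widetilde q(v_n))$ are pairwise disjoint.
\end{enumerate}

\emph{Step 1: active equations are linearly independent.}
Let $e_r(u)=\int_0^u\cos(\pi rv)\,dv$.
By (\ref{eq:perturb}), $Z_k(L,s)$ is a non-random quantity plus
\[
\sum_{j\ge1}\sum_{r\ge0}2^{-r}\xi_{jkr}\int e_r\,d(\mu_j-\mu_0).
\]
Suppose that $(L,s^1),\dots,(L,s^N)$ are active, with measures $\mu_j^n$, and that the sets $P(s^n)$ are pairwise disjoint.
We claim that the coefficient vectors of the $\xi_{jkr}$ in $\big(Z_k(L,s^n)\big)_{n\le N}$ span $\RR^N$.

Let $(c_n)$ be orthogonal to all of them.
For each $j\ge1$, the measure $\sum_nc_n(\mu_j^n-\mu_0^n)$ annihilates every $e_r$.
It also annihilates constants, because it has mass zero.
These functions span a dense subspace of $C[0,1]$, so the measure is zero.
Since the supports are disjoint, $c_n(\mu_j^n-\mu_0^n)=0$ for all $j$ and $n$.
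Activity then gives $c_n=0$, proving the claim.

\emph{Step 2: almost surely, every rival has $\widetilde q=q$.}
Let $N=(K+1)K^2+1$ and fix rationals $v_1,\dots,v_N$.
Let $\Theta$ be the set of tuples $\theta=(L^0,\dots,L^K,s^1,\dots,s^N)$ such that every $(L^k,s^n)$ is active and the sets $P(s^n)$ are pairwise disjoint.
Then $\Theta\subset\RR^d$ with $d=(K+1)K^2+NK$.
Consider the equations
\[
Z_k(L^k,s^n)=v_n,\qquad 0\le k\le K,\quad 1\le n\le N .
\]
There are $D=(K+1)N>d$ of them.
Different values of $k$ involve different variables $\xi_{jkr}$, so Step 1 gives the spanning condition of Lemma \ref{l:cover}.
Almost surely, therefore, these equations have no solution in $\Theta$ for any of the countably many choices of $v_1,\dots,v_N$.

Work on this event and take any rival.
By (\ref{eq:rival}) and (b), there are only finitely many $v\in\mathcal V$ at which $(L(k),\widetilde q(v))$ is active for every $k\le K$.
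At any other $v\in\mathcal V$, some $(L(k),\widetilde q(v))$ is not active.
Lemma \ref{l:cancel} and (a) then show that $L(k)$ is the identity and that $\widetilde q(v)=q(u)$ for some $u$.
Equation (\ref{eq:rival}) becomes $\sum_jH_j(u|k)=v$, so $u=v$.
Thus $\widetilde q=q$ on a dense set, and everywhere by continuity.

\emph{Step 3: almost surely, every rival has $\widetilde M(k)=M(k)$ for all $k$.}
Fix $k$ and rationals $v_1,\dots,v_N$ for which the sets $P(q(v_n))$ are pairwise disjoint.
Let $\Theta\subset\RR^{K^2}$ be the set of matrices $L$ such that every $(L,q(v_n))$ is active.
Since $N>K^2$, Step 1 and Lemma \ref{l:cover} apply.
Almost surely, for all such choices, no $L\in\Theta$ solves the $N$ equations $Z_k(L,q(v_n))=v_n$.

Now suppose that a rival with $\widetilde q=q$ has $\widetilde M(k)\neq M(k)$.
By (a), $L(k)$ is not a permutation matrix.
By Lemma \ref{l:cancel}, $(L(k),q(v))$ is active for all $v\in\mathcal V$.
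Then (b) and (\ref{eq:rival}) produce a solution of the kind just excluded.
Hence $q$ and all $M(k)$ are identified, and so is $h$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Ban, K., K\'edagni, D., Acerenza, S., 2021. Local average and marginal treatment effects with a misclassified treatment. arXiv:2105.00358.
\item Bulinskaya, E.V., 1961. On the mean number of crossings of a level by a stationary Gaussian process. Theory of Probability and Its Applications 6.
\item Calvi, R., Lewbel, A., Tommasi, D., 2022. LATE with missing or mismeasured treatment. Journal of Business \& Economic Statistics 40.
\item Chen, K.-T., 1958. Integration of paths: a faithful representation of paths by noncommutative formal power series. Transactions of the American Mathematical Society 89.
\item Chernozhukov, V., Hansen, C., 2005. An IV model of quantile treatment effects. Econometrica 73.
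\item DiTraglia, F.J., Garc\'ia-Jimeno, C., 2019. Identifying the effect of a mis-classified, binary, endogenous regressor. Journal of Econometrics 209.
\item Hoeffding, W., 1948. A class of statistics with asymptotically normal distribution. Annals of Mathematical Statistics 19.
\item Holditch, H., 1858. Geometrical theorem. Quarterly Journal of Pure and Applied Mathematics 2.
\item Hu, Y., 2008. Identification and estimation of nonlinear models with misclassification error using instrumental variables: a general solution. Journal of Econometrics 144.
\item Hunt, B.R., Sauer, T., Yorke, J.A., 1992. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. Bulletin of the American Mathematical Society 27.
\item Kasahara, H., Shimotsu, K., 2022. Identification of regression models with a misclassified and endogenous binary regressor. Econometric Theory 38.
\item Kim, J.H., Park, B.G., 2022. Testing rank similarity in the local average treatment effects model. Econometric Reviews 41.
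\item Lewbel, A., 2007. Estimation of average treatment effects with misclassification. Econometrica 75.
\item Loh, I., 2023. Nonparametric identification and estimation with discrete instruments and regressors. Journal of Econometrics 235.
\item Mahajan, A., 2006. Identification and estimation of regression models with misclassification. Econometrica 74.
\item Schinzel, A., 2000. Polynomials with Special Regard to Reducibility. Cambridge University Press.
\item Tommasi, D., Zhang, L., 2024. Bounding program benefits when participation is misreported. Journal of Econometrics 238.
\item Ura, T., 2018. Heterogeneous treatment effects with mismeasured endogenous treatment. Quantitative Economics 9.
\item Ura, T., 2021. Instrumental variable quantile regression with misclassification. Econometric Theory 37.
\item Vuong, Q., Xu, H., 2017. Counterfactual mapping and individual treatment effects in nonseparable models with binary endogeneity. Quantitative Economics 8.
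\item Yanagi, T., 2019. Inference on local average treatment effects for misclassified treatment. Econometric Reviews 38.
\item Yu, P., 2017. Testing conditional rank similarity with and without covariates. Working paper, University of Hong Kong.
\end{list}

\end{document}
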